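\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\op{\operatorname}
\newcommand\Gen{\op{Gen}}
\newcommand\Rel{\op{Rel}}
\newcommand\Soc{\op{Soc}}
\newcommand\Hom{\op{Hom}}
\newcommand\Gr{\op{Gr}}
\newcommand\GL{\op{GL}}
\newcommand\SL{\op{SL}}
\newcommand\Mat{\op{Mat}}
\newcommand\Sym{\op{Sym}}
\newcommand\Lot{\otimes^{\mathbf L}}
\newcommand\bR{\mathbf R}
\newcommand\bP{\mathbf P}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cQ{\mathcal Q}
\newcommand\cT{\mathcal T}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\hS{\widehat S}

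\begin{document}
\title[McKay correspondence of higher level]
{McKay correspondence of higher level for quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite subgroup of $\GL(2)$ of order invertible in the base field. For small $G$, Ishii and Nakamura computed the generator sheaf of the universal ideal on the $G$-Hilbert scheme, in which only special representations occur. We describe the generator sheaf on every component of the $G$-fixed locus of the Hilbert scheme of points of the plane, for every $G$, and we determine exactly which $G$-modules occur as its fibers. For small $G$ this attaches a level to each non-trivial irreducible representation, equal to one precisely for the special ones. The representations of level at most $n$ correspond bijectively to the exceptional divisors over the singular point in the Hilbert scheme of $n$ orbits. Each contributes a Cohen--Macaulay sheaf of rank one on its divisor, with no cohomology.
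\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and $G\subset\GL(2,k)$ a finite subgroup whose order is invertible in $k$. Write $U=\op{Spec}S$ for the affine plane, $\fm\subset S$ for the ideal of the origin, and $X=U/G$. For a $G$-module $v$, let $Y_v$ be the scheme of $G$-invariant ideals $I\subset S$ with $S/I\simeq v$, and let $\cI$ be the universal ideal. The \emph{generator sheaf} on $Y_v$ is
$$\cG=\cI/\fm\cI=\bigoplus_{\rho\in\op{Irr}(G)}\cG_\rho\otimes\rho .$$
Its fiber at $I$ is $\Gen(I)=I/\fm I$. Let $\delta$ be the regular representation and $\rho_0$ the trivial one. We put $Y^{[n]}=Y_{n\delta}$, so that $Y^{[1]}$ is the $G$-Hilbert scheme.

Suppose that $G\ne1$ is small, that is, contains no pseudo-reflection. Then $Y^{[1]}$ is the minimal resolution of $X$ \cite{Is}, and its exceptional curves $E(\rho)$ are indexed by the non-trivial special representations \cite{Wu}. Building on \cite{ItN} and \cite{Is}, Ishii and Nakamura \cite[Theorem 1.1]{IN} proved that on the fundamental divisor $F$
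\begin{equation}\label{eq:IN}
\cG|_F\simeq\Big(\bigoplus_{\rho\ne\rho_0\ \text{special}}O_{E(\rho)}(-1)\otimes\rho\Big)\oplus O_F(-F)\otimes\rho_0 .
\end{equation}
The purpose of this article is to extend \eqref{eq:IN} to all $n$, and to describe $\cG$ for all $G$ and all $v$. The non-special representations, which are absent from \eqref{eq:IN}, then acquire divisors of their own.

The answer is expressed by a recursion in the representation ring. Let $V=S_1$ and $\omega=\bigwedge^2V$. Write a virtual module as $a=a^+-a^-$, where $a^\pm$ are modules with no common summand. For a pair of $G$-modules put
\begin{equation}\label{eq:T}
T(A,B)=\big(\omega^{-1}B+(A-V^*B)^+,\ (A-V^*B)^-\big),
\end{equation}
and let $(A_j,B_j)=T^j(A,B)$ for $j\ge0$. If $G$ is small and $W$ is a $G$-module, we define the \emph{level} of $W$ by
$$\ell(W)=\frac1{|G|}\sum_{j\ge0}\dim B_j,\qquad (A_0,B_0)=(\rho_0+W,\,W).$$

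\begin{thm}\label{thm:A}
Let $G\neq1$ be small and $n\ge1$.
\begin{enumerate}
\item The level $\ell(W)$ is an integer. The modules $\Gen(I)$ for $I\in Y^{[n]}$ are exactly the modules $\rho_0\oplus W$ with $\ell(W)\le n$.
\item For $\rho\ne\rho_0$, we have $\cG_\rho\ne0$ if and only if $\ell(\rho)\le n$. The support $E_n(\rho)$ of $\cG_\rho$ is then a normal prime divisor. The map $\rho\mapsto E_n(\rho)$ is a bijection from these $\rho$ to the prime divisors of $Y^{[n]}$ consisting of subschemes through the origin.
\item Put $F_n=\sum(\dim\rho)E_n(\rho)$. Then
$$\cG\simeq\Big(\bigoplus_{\rho\ne\rho_0,\ \ell(\rho)\le n}\pi_{\rho*}\cL_\rho\otimes\rho\Big)\oplus I_D(-F_n)\otimes\rho_0 .$$
Here $\pi_\rho$ is a small resolution of $E_n(\rho)$, given by the pairs $I'\subset I$ with $I/I'\simeq\rho$ supported at the origin, and $\cL_\rho$ is the line bundle with fiber $\Hom_G(\rho,I/I')$. The subscheme $D$ is empty if $n<\ell(\rho_0)$, and is a normal variety of codimension two otherwise.
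\item For $\rho\neq\rho_0$ with $\ell(\rho)\le n$, the sheaf $\cG_\rho$ is Cohen--Macaulay of rank one on $E_n(\rho)$, and $H^i(Y^{[n]},\cG_\rho)=0$ for all $i\ge0$.
\item A representation $\rho\ne\rho_0$ has level one if and only if it is special. If $\rho\ne\rho_0$ and $\dim\rho=1$, then $\ell(\rho)=c_1(\cM_\rho)F$, where $\cM_\rho$ is the full sheaf of $\rho$. Moreover $\ell(\rho_0)=-F^2$.
\end{enumerate}
\end{thm}

For $n=1$ we have $D=\emptyset$ and $F_1=F$, and (4) forces $\cG_\rho=O_{E(\rho)}(-1)$. This is \eqref{eq:IN}. For large $n$, \emph{every} non-trivial irreducible representation corresponds to a divisor, as happens for subgroups of $\SL(2)$ already when $n=1$.

Now let $G$ and $v$ be arbitrary. Put
$$r(v)=\rho_0-(\rho_0-V+\omega)v .$$
Let $\Sigma$ be the monoid of classes of finite invariant subschemes of $U\setminus\{0\}$. It equals $\mathbf N\delta$ if $G$ is small, and its generators in general are listed in Lemma \ref{lem:Sigma}. For each $I\in Y_v$ the virtual module $\Gen(I)-r(v)$ is a module.

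\begin{thm}\label{thm:B}
Let $G$ and $v$ be arbitrary, and let $A,B$ be $G$-modules with $A-B=r(v)$. Then $B_j=0$ for large $j$. There exists $I\in Y_v$ with $\Gen(I)\simeq A$ if and only if
$$v-\omega^{-1}\sum_{j\ge0}B_j\in\Sigma .$$
In that case these ideals form a smooth irreducible locally closed subvariety of codimension $\dim\Hom_G(B,A)$. Taking $(A,B)=(r(v)^+,r(v)^-)$ gives a necessary and sufficient condition for $Y_v$ to be non-empty.
\end{thm}

The sheaf $\cG$ in this generality is described in Theorem \ref{thm:sheaf}. For $\dim\rho>1$ we obtain $\ell(\rho)$ from the finite recursion \eqref{eq:T}, but we have no closed formula like the one in Theorem \ref{thm:A}(5).

Our method combines the Hilbert--Burch theorem with Hecke correspondences, and it has several precedents. For trivial $G$, the loci with a given number of generators were studied by Bayer, Chen and Jiang \cite{BCJ}; see also \cite{Zh}. Their induction through nested Hilbert schemes is the model for Subsection \ref{ss:rec}. For $G\subset\SL(2)$ the $Y_v$ are quiver varieties, and Hecke correspondences and the stratification by an isotypic part of $\Gen(I)$ go back to Nakajima \cite{Na}. Irreducibility of $Y_v$ itself is known for $G\subset\SL(2)$ \cite{CB} and for abelian $G$ \cite{MS}. The recursion \eqref{eq:T} resembles the knitting of \cite{IT}, a technique used in \cite{IW} to find the special representations. The two-sided ideals in Section \ref{sec:van} are analogues of those in \cite{IR}. The topology of $Y^{[n]}$ is studied in \cite{BZ} and \cite{Ga}. In another direction, the analogue of \eqref{eq:IN} for $G$-Hilbert schemes of subgroups of $\SL(3)$ is the subject of \cite{CLY}.

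The article is organized as follows. Section \ref{sec:pre} shows that $\cG$ is locally the cokernel of a generic matrix. Section \ref{sec:local} proves Theorem \ref{thm:B} and computes levels. Section \ref{sec:global} describes $\cG$ globally, and Section \ref{sec:van} proves the vanishing in Theorem \ref{thm:A}(4). Section \ref{sec:ex} contains two examples.

\section{Invariant ideals and generic complexes}\label{sec:pre}

We identify a $G$-module with its class and often write $1$ for $\rho_0$. The multiplicity of $\rho$ in $a$ is $a_\rho$, and $a\le b$ means that $b-a$ is a module. For sheaves, complexes and infinite-dimensional modules, the subscript $\rho$ denotes $\Hom_G(\rho,-)$. We put $Y_v=\emptyset$ if $v$ is not a module. Each $Y_v$ is smooth, because the Hilbert scheme of points of $U$ is smooth \cite{Fo} and $G$ is linearly reductive.

\subsection{Resolutions of invariant ideals}
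For $I\in Y_v$ put $\Rel(I)=\op{Tor}_1^S(I,k)$ and $\Soc(I)=(I:\fm)/I$. The pair $(A,B)=(\Gen(I),\Rel(I))$ is the \emph{type} of $I$, and $Y_v(A,B)$ denotes the locus of ideals of this type. The Koszul complex $\omega\otimes S\to V\otimes S\to S$ gives
\begin{equation}\label{eq:kos}
A-B=r(v),\qquad B\simeq\omega\otimes\Soc(I).
\end{equation}
Let $\hS$ be the completion of $S$ at $\fm$, and let $\lambda(I)\le v$ be the class of $\hS/I\hS$.

Call a pair of modules $(A,B)$ \emph{admissible} if $A-B=r(v)$ for some virtual module $v$. Then $\dim A=\dim B+1$. Also $\det A\simeq\det B$, since $\det(Vv)=\det(v)^2\omega^{\dim v}$ and $\det(\omega v)=\det(v)\omega^{\dim v}$.

Let $\Mat_d=\Mat_d(A,B)$ be the space of matrices $\phi\in\Hom_G(B,\fm\otimes A)$ with entries of degree at most $d$. Let $I(\phi)\subset\hS$ be the ideal of maximal minors of $\phi$. If it has finite colength, the Hilbert--Burch theorem gives an equivariant minimal resolution
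$$0\to\hS\otimes B\xrightarrow{\ \phi\ }\hS\otimes A\to I(\phi)\to0 .$$
Conversely, if $I$ has type $(A,B)$ and $d\ge\dim\lambda(I)$, then $I\hS=I(\phi)$ for some $\phi\in\Mat_d$. Indeed $\fm^d\subset I\hS$, so by Nakayama's lemma we may truncate a Hilbert--Burch matrix modulo $\fm^{d+1}$.

\begin{lemma}\label{lem:def}
Let $I\in Y_v$ with $I\hS=I(\phi)$, and let $\psi\in\Hom_G(B,S\otimes A)$. There is a $k[[t]]$-point of $Y_v$ centered at $I$ whose ideal is resolved over $\hS[[t]]$ by $\phi+t\psi$.
\end{lemma}
\begin{proof}
Let $J\subset\hS[[t]]$ be the ideal of maximal minors of $\phi+t\psi$. The ring $\hS[[t]]/J$ has finite length modulo $t$, so it is finite over $k[[t]]$. By Hilbert--Burch it is Cohen--Macaulay of dimension one, hence flat over $k[[t]]$, and $\phi+t\psi$ resolves $J$. It is a quotient of $S\otimes k[[t]]$ by Nakayama's lemma. Now add the constant family given by the part of $S/I$ away from the origin.
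\end{proof}

\subsection{Generic complexes}
\begin{defn}
Let $G$ act trivially on a smooth scheme $Y$. An equivariant complex on $Y$ is \emph{generic of class $r$} if it is locally the pullback, by a smooth morphism to a space $\Hom_G(B,A)$ with $A-B=r$, of the tautological complex $\Phi:O\otimes B\to O\otimes A$ in degrees $-1,0$.
\end{defn}

If $\cK$ is generic of class $r$, then $\cK^\vee[1]$ is generic of class $-r^*$. We use the following facts on a generic matrix $O^b\to O^a$ \cite{BV}. If $a\ge b$ it is injective, and if $a>b$ its cokernel is torsion free. Its maximal minors define a normal Cohen--Macaulay variety of codimension $|a-b|+1$, provided $a,b>0$. If $0<a\le b$, the cokernel is a Cohen--Macaulay module of rank one on this variety.

\begin{prop}\label{prop:gen}
The complex $\cK=\cI\Lot_Sk$ on $Y_v$ is generic of class $r(v)$, and $H^0(\cK)=\cG$. Near a point $I$ one may take $(A,B)$ to be the type of $I$, with $I$ mapping to $0$.
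\end{prop}
\begin{proof}
Write $I\hS=I(\phi)$. As $\cI$ is flat over $Y_v$, the resolution given by $\phi$ lifts to an equivariant resolution of $\cI$ near $(I,0)\in Y_v\times U$. Restricting it to $Y_v\times\{0\}$ gives a morphism $\Phi$ from a neighborhood of $I$ to $\Hom_G(B,A)$, with $\Phi(I)=0$.

Apply Lemma \ref{lem:def} to a constant matrix $\psi$. The pullback of our resolution and the resolution $\phi+t\psi$ lift the same resolution of $I\hS$. Hence they are isomorphic by maps which are the identity modulo $t$. So $\Phi\equiv t\psi\pmod{t^2}$ along this arc. Thus $d\Phi$ is surjective at $I$, and $\Phi$ is smooth there.
\end{proof}

For a generic complex $\cK$ on $Y$ and a $G$-module $Q$, let $\pi:\Gr(\cK,Q)\to Y$ be the scheme of equivariant locally free quotients $H^0(\cK)\to\cQ$ with fiber $Q$. Its local model is
\begin{equation}\label{eq:model}
\{(\Phi,A')\ :\ A'\subset A,\ \ A/A'\simeq Q,\ \ \Phi\in\Hom_G(B,A')\}.
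\end{equation}
This is a vector bundle over a product of Grassmannians. So $\Gr(\cK,Q)$ is smooth, and the fiber of $\pi^*\cK\to\cQ$, given locally by $B\to A'$, is generic of class $r-Q$. If $Q=\sigma$ is irreducible, we write $\cQ=O(1)\otimes\sigma$.

\begin{lemma}\label{lem:push}
Let $\cK$ be generic of class $r$ and $\pi:\Gr(\cK,Q)\to Y$ as above.
\begin{enumerate}
\item If $Q=\sigma$ is irreducible, then $\bR\pi_*O(1)=H^0(\cK_\sigma)$, and $R^i\pi_*O(j)=0$ for $i>0$, $j\ge-1$. If moreover $r_\sigma\ge2$, then $\bR\pi_*O(-1)=0$.
\item If $Q\le r^+$, then $\bR\pi_*O=O_Y$, and $\cK_\sigma\to\bR\pi_*\cQ_\sigma$ is an isomorphism for every irreducible $\sigma\le Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Locally $\cK_\sigma=[O^b\to O^a]$, and $\Gr(\cK,\sigma)$ is cut out in $\bP^{a-1}_Y$ by a regular section of $O(1)^b$. So $O(j)$ has a Koszul resolution with terms $\bigwedge^iO^b\otimes O(j-i)$ for $0\le i\le b$. The $i$-th term contributes to $\bR\pi_*$ in degree $-i$ if $i\le j$, in degree $a-1-i$ if $i\ge a+j$, and not at all otherwise. This gives (1). It also gives $\bR\pi_*O=O_Y$ when $r_\sigma\ge1$.

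(2) Pass to the bundle of complete flags in all the $\cQ_\sigma$, which does not change the direct images in question. Over $Y$ this bundle is a tower. At each stage we form $\Gr(\cK',\sigma)$ and replace $\cK'$ by the fiber of $\cK'\to O(1)\otimes\sigma$. Since $Q\le r^+$, the complex $\cK'_\sigma$ has positive rank whenever it is used. By (1), each stage satisfies $\bR\pi_*O=O$, and the new $\cK'_\sigma$ has zero direct image. The final $\cK'_\sigma$ is the fiber of $\cK_\sigma\to\cQ_\sigma$, which proves (2).
\end{proof}

\subsection{Hecke correspondences}
Let $P(v,Q)$ be the scheme of pairs $I\subset I_1$ with $I\in Y_v$, such that $I_1/I\simeq Q$ is killed by $\fm$. It has projections $p$ to $Y_v$ and $q$ to $Y_{v-Q}$, and an exact sequence
\begin{equation}\label{eq:hecke}
0\to p^*\cI\to q^*\cI\to\cQ\to0 .
\end{equation}
We have
\begin{equation}\label{eq:pq}
\begin{aligned}
P(v,Q)&=\Gr(\cK,Q)&&\text{over }Y_{v-Q},\\
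P(v,Q)&=\Gr(\cK^\vee[1],(\omega Q)^*)&&\text{over }Y_v,
\end{aligned}
\end{equation}
with universal quotients $\cQ$ and $\omega^{-1}\otimes\cQ^\vee$. The first identification is clear. For the second, let $\cT=(O_{Y_v}\otimes S)/\cI$. The Koszul complex of $\cT$ gives $H^0(\cK^\vee[1])=\omega^{-1}\otimes\cT^\vee/\fm\cT^\vee$. Locally free quotients of $\cT^\vee/\fm\cT^\vee$ are the same as subbundles of $\cT$ killed by $\fm$.

\subsection{Subschemes away from the origin}
A \emph{mirror} is a line $L\subset U$ through $0$ whose pointwise stabilizer $C_L$ is non-trivial. The group $C_L$ is cyclic, and $V|_{C_L}=1+\omega$. Let $Y_w^*\subset Y_w$ be the open set of subschemes not containing the origin.

\begin{lemma}\label{lem:Sigma}
The scheme $Y_w^*$ is irreducible if it is non-empty. The monoid $\Sigma=\{w:Y_w^*\ne\emptyset\}$ is freely generated by $\delta$ and the classes
$$\delta_{L,j}=\op{Ind}_{C_L}^G(1+\omega+\dots+\omega^{j-1}),\qquad0<j<|C_L|,$$
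where $L$ runs over representatives of the orbits of mirrors.
\end{lemma}
\begin{proof}
Take a linear relation among these classes, and evaluate (Brauer) characters at $1\ne g\in C_L$. Distinct elements of $C_L$ have distinct determinants, so they are not conjugate. Hence the coefficients $a_j$ of the $\delta_{L,j}$ satisfy $\sum a_j(1-\zeta^j)=0$ for all $|C_L|$-th roots of unity $\zeta$. So they vanish, and the classes are independent.

Call a subscheme \emph{elementary} if it is a disjoint union of reduced free orbits and orbits of subschemes $(x-c,y^j)$ with $0<j<|C_L|$. Here $x,y$ are eigencoordinates for $C_L$ with $L=\{y=0\}$. By independence, the elementary members of $Y_w^*$ form an irreducible family, if there are any. It remains to show that they are dense.

This question is local at each point of the subscheme. So we may replace $G$ by a stabilizer, a cyclic group of order $m\ge1$ fixing $x$, and allow subschemes through the origin. For $j<m$, the only ideals of class $1+\dots+\omega^{j-1}$ are the $(x-c,y^j)$. Thus the elementary subschemes form an open set, and by smoothness it suffices to find one in each connected component. Each component contains a monomial ideal, by the torus action. A monomial ideal is a limit of disjoint unions of subschemes $(x-c_i,y^{l_i})$. Finally $(x-c,y^{sm+j})$ deforms to $(x-c,\,y^j\prod_{i=1}^s(y^m-t_i))$, which is elementary for $0\le j<m$ and general $t_i$.
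\end{proof}

\section{Local McKay correspondence}\label{sec:local}

\subsection{The generic colength}
Fix an admissible pair $(A,B)$.

\begin{lemma}
There is $\phi\in\Mat_{|G|}$ such that $I(\phi)$ has finite colength.
\end{lemma}
\begin{proof}
If $B=0$, then $A=1$ and $I(\phi)=\hS$. Otherwise let $u\in U\setminus\{0\}$ have stabilizer $C$. The evaluation map $\Mat_{|G|}\to\Hom_C(B,A)$ at $u$ is surjective, by interpolation on $Gu\cup\{0\}$ and averaging. If $C=1$, the non-injective maps have codimension two. If $C\ne1$, then $u$ lies on one of finitely many mirrors. In this case $1-V+\omega$ restricts to zero on $C$, so $A|_C=B|_C+1$ and the non-injective maps have positive codimension. Hence a general $\phi$ drops rank at only finitely many points.
\end{proof}

The class of $\hS/I(\phi)$ is upper semicontinuous in $\phi$. So there is a class $\mu(A,B)$ such that $[\hS/I(\phi)]\ge\mu(A,B)$ for all $\phi$ of finite colength, with equality on a dense open subset $\Mat_d^\circ\subset\Mat_d$ for all large $d$. In particular $\lambda(I)\ge\mu(A,B)$ for every $I$ of type $(A,B)$. Let $Y_v(A,B)^\circ$ be the open subset of $Y_v(A,B)$ where equality holds.

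\begin{prop}\label{prop:strata}
Suppose $A-B=r(v)$. Then $Y_v(A,B)\ne\emptyset$ if and only if $v-\mu(A,B)\in\Sigma$. In that case it is smooth and irreducible of codimension $\dim\Hom_G(B,A)$, and $Y_v(A,B)^\circ$ is dense in it. Its closure is the union of the $Y_v(A+W,B+W)$ over all modules $W$.
\end{prop}
\begin{proof}
Smoothness, the codimension and the closure follow from Proposition \ref{prop:gen}. Let $I\in Y_v(A,B)$ with $I\hS=I(\phi)$. Choose $\phi_0\in\Mat_d^\circ$ with $d$ large, and apply Lemma \ref{lem:def} with $\psi=\phi_0-\phi$. At the generic point of the arc, the ideal is given at the origin by the generic point of the line through $\phi$ and $\phi_0$. This matrix lies in $\Mat_d^\circ$. Hence $Y_v(A,B)^\circ$ is dense.

Taking disjoint unions gives a morphism $\Mat_d^\circ\times Y^*_{v-\mu(A,B)}\to Y_v$ with image $Y_v(A,B)^\circ$. Now apply Lemma \ref{lem:Sigma}.
\end{proof}

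In particular a non-empty $Y_v$ is irreducible, with dense stratum of type $(r(v)^+,r(v)^-)$. Moreover $\dim Y^{[n]}=2n$.

\subsection{The recursion}\label{ss:rec}
\begin{prop}\label{prop:rec}
If $(A,B)$ is admissible, then so is $T(A,B)$, and
$$\mu(A,B)=\omega^{-1}B+\mu(T(A,B)).$$
\end{prop}
\begin{proof}
Put $v=\mu(A,B)$ and $Q=\omega^{-1}B$. Choose $I\in Y_v$ of type $(A,B)$ with $\lambda(I)=v$. By \eqref{eq:kos}, the pair $I\subset(I:\fm)$ is a point of $P=P(v,Q)$. Since $\omega^{-1}V=V^*$, we have
$$r(v-Q)=A-B+(1-V+\omega)Q=Q+(A-V^*B).$$
So $T(A,B)$ is admissible.

Consider $P$ over $Y_{v-Q}$. In the model \eqref{eq:model}, the points where $\Phi$ has maximal rank as a map to $A'$ are dense. At such a point the kernel of $\Phi$ is $(A-V^*B)^-$, and its cokernel as a map to the whole target is $Q+(A-V^*B)^+$. Thus the pairs $I'\subset I_1'$ with $I_1'$ of type $T(A,B)$ are dense in $P$. They form a Grassmann bundle over $Y_{v-Q}(T(A,B))$. By Proposition \ref{prop:strata}, the pairs which also satisfy $\lambda(I_1')=\mu(T(A,B))$ are still dense.

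Choose such a pair in the open set where $\Rel(I')\le B$; this set contains the pair $I\subset(I:\fm)$. Since $Q\subset\Soc(I')$, we get $\Rel(I')=B$ from \eqref{eq:kos}. So $I'$ has type $(A,B)$, and
$$\mu(A,B)\le\lambda(I')\le v=\mu(A,B).$$
As $\lambda(I')=Q+\mu(T(A,B))$, the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:rec}, $\dim\mu(A_j,B_j)$ decreases strictly as long as $B_j\ne0$. So the sequence reaches $(1,0)$, for which $\mu=0$. Hence
\begin{equation}\label{eq:mu}
\mu(A,B)=\omega^{-1}\sum_{j\ge0}B_j ,
\end{equation}
and Proposition \ref{prop:strata} completes the proof.
\end{proof}

\subsection{The level}
Let $G\ne1$ be small. The character of $1-V+\omega$ is $g\mapsto\det(1-g)$, which vanishes only at the identity. Therefore
\begin{equation}\label{eq:ker}
r(v)=1\iff v\in\mathbf Z\delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
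By \eqref{eq:kos}, every ideal in $Y^{[n]}$ has type $(1+W,W)$ for some $W$. The class $\mu(1+W,W)$ is the class of $S/I$ for an ideal of this type. By \eqref{eq:kos} and \eqref{eq:ker} it is a multiple of $\delta$, and by \eqref{eq:mu} it equals $\ell(W)\delta$. Now apply Proposition \ref{prop:strata} with $\Sigma=\mathbf N\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(5)]
By \cite[Theorem 7.1]{Is}, for $I$ in the exceptional set of $Y^{[1]}$, the module $\Gen(I)$ is the sum of $\rho_0$ and those non-trivial special $\rho$ with $I\in E(\rho)$. Together with (1), this gives the first assertion.

Let $(R,\fm_R)$ be the local ring of $X$ at the singular point, and work over $\op{Spec}R$. The level $\ell(\rho_0)$ is the colength in $R$ of two general elements of $\fm_R$. This is the multiplicity of $R$, which is $-F^2$ by \cite{Ar}.

Let $\rho\ne\rho_0$ be a character, and let $M$ be the localization of $S_\rho$. The full sheaf $\cM=\cM_\rho$ is the pullback of $M$ modulo torsion. It is a globally generated line bundle with $H^0(\cM)=M$ \cite{Wu}. A general $I(\phi)$ is $(a,b)$, with $a\in\fm_R$ and $b\in M$ general. Taking $\rho$-parts gives
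$$\ell(\rho)=\dim M/(aM+Rb).$$
We have $\fm_RO=O(-F)$ by \cite{Ar}. As sections of $O(-F)$ and $\cM$, the elements $a$ and $b$ have no common zero. So there is an exact sequence
$$0\to O\to O(-F)\oplus\cM\to\cM(-F)\to0 .$$
Since $H^1(O)=0$, we get $H^0(\cM(-F))=\fm_Rb+aM$, and this must equal $\fm_RM$. Hence $\ell(\rho)=\dim M/\fm_RM-1$. Globally generated sheaves on the resolution have no $H^1$. Therefore
$$\dim M/\fm_RM=\chi(\cM|_F)=c_1(\cM)F+1 .\qedhere$$
\end{proof}

\section{Global McKay correspondence}\label{sec:global}

\subsection{The generator sheaf on $Y_v$}
Here $G$ is arbitrary. Put $P_\rho=P(v+\rho,\rho)$, let $\pi_\rho:P_\rho\to Y_v$ be the projection, and let $\cL_\rho=\cQ_\rho$.

\begin{thm}\label{thm:sheaf}
Let $Y_v\ne\emptyset$ and $r=r(v)$. For every irreducible $\rho$, the scheme $P_\rho$ is smooth and $\cG_\rho=\bR\pi_{\rho*}\cL_\rho$. Moreover:
\begin{enumerate}
\item If $r_\rho>0$, then $\cG_\rho$ is torsion free of rank $r_\rho$.
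\item If $r_\rho\le0$, then $\cG_\rho\ne0$ if and only if $v-\mu(r^++\rho,r^-+\rho)\in\Sigma$. In that case $\cG_\rho$ is a Cohen--Macaulay sheaf of rank one on a normal Cohen--Macaulay subvariety $E$ of codimension $1-r_\rho$, and $\pi_\rho$ is a resolution of $E$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertions follow from \eqref{eq:pq} and Lemma \ref{lem:push}(1). By Proposition \ref{prop:gen}, $\cG_\rho$ is locally the cokernel of a generic matrix $O^b\to O^a$ with $a-b=r_\rho$. This gives (1) and the local assertions in (2).

If $r_\rho\le0$, the support $E$ is the union of the strata of type $(r^++W,r^-+W)$ with $W\ge\rho$. By Proposition \ref{prop:strata} it is the closure of the stratum with $W=\rho$. So it is irreducible, and the criterion for it to be non-empty follows. The map $\pi_\rho$ is an isomorphism over the open subset of $E$ where $\Gen(I)_\rho$ is one-dimensional. The preimage of this subset is dense by \eqref{eq:model}.
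\end{proof}

\subsection{The generator sheaf on $Y^{[n]}$}
\begin{proof}[Proof of Theorem \ref{thm:A}(2) and (3)]
Here $r=1$. Theorem \ref{thm:sheaf}(2) describes $\cG_\rho$ for $\rho\ne\rho_0$, and it also gives the first half of Theorem \ref{thm:A}(4). The locus in $E_n(\rho)$ where $\dim\Gen(I)_\rho=c$ has codimension $c^2-1$, and the fibers of $\pi_\rho$ over it have dimension $c-1$. So $\pi_\rho$ is small.

Let $D$ be the subscheme defined locally by the maximal minors of the matrix $\Phi_{\rho_0}:O^b\to O^{b+1}$ presenting $\cG_{\rho_0}$. It is the closure of the stratum of type $(2\rho_0,\rho_0)$. So it is a normal variety of codimension two if $n\ge\ell(\rho_0)$, and it is empty otherwise.

The inclusion of $\cI$ induces a map $\cG\to O_{Y^{[n]}}$ which factors through $\cG_{\rho_0}$. By Hilbert--Burch, its image is locally generated by the maximal minors of $\Phi=\bigoplus\Phi_\rho\otimes\op{id}_\rho$. For $\rho\ne\rho_0$ the block $\Phi_\rho$ is square, and $\det\Phi_\rho$ is a reduced equation of $E_n(\rho)$. So the image is $I_D\cdot O(-F_n)$. Since $\cG_{\rho_0}$ is torsion free of rank one, it is isomorphic to this image. This proves (3).

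It also shows that the locus $\{I\subset\fm\}$ is $D\cup\bigcup E_n(\rho)$. The divisors $E_n(\rho)$ are distinct, because their general points have different types. This proves (2).
\end{proof}

\begin{rem}
By the proof of Proposition \ref{prop:strata}, the Hilbert--Chow morphism $Y^{[n]}\to\Sym^nX$ maps $E_n(\rho)$ onto $\ell(\rho)[0]+\Sym^{n-\ell(\rho)}X$. Thus $2\ell(\rho)$ is the codimension of the center of this exceptional divisor.

For $n=1$, Theorem \ref{thm:A}(5) and \cite[Theorem 7.1]{Is} give $E_1(\rho)=E(\rho)\simeq\bP^1$. We have $D=\emptyset$ because $-F^2\ge2$, and $F_1=F$ because $E(\rho)$ has multiplicity $\dim\rho$ in $F$ \cite{Wu}. So \eqref{eq:IN} is the case $n=1$ of Theorem \ref{thm:A}.
\end{rem}

\begin{rem}
Theorem \ref{thm:A} also covers $Y^{[n]}$ for groups with pseudo-reflections. Let $G_0$ be the subgroup they generate. Then $S^{G_0}$ is a polynomial ring on which $G/G_0$ acts as a small group, and $S$ is free over it. The map $J\mapsto JS$ from $Y^{[n]}(G/G_0)$ to $Y^{[n]}(G)$ has the retraction $I\mapsto I^{G_0}$. Both schemes are smooth and irreducible of dimension $2n$, so it is an isomorphism. It identifies the generator sheaves, because $JS\otimes_Sk=J\otimes_{S^{G_0}}k$.
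\end{rem}

\section{Vanishing of cohomology}\label{sec:van}

In this section $G\ne1$ is small. We complete the proof of Theorem \ref{thm:A} by proving the following.

\begin{thm}\label{thm:van}
We have $\bR\Gamma(Y^{[n]},\cG_\rho)=0$ for all $n\ge0$ and all $\rho\ne\rho_0$.
\end{thm}

If $|G|$ is even, then $-1\in G$. If $|G|$ is odd, then $V$ is reducible, so $G$ is cyclic and $V$ is a sum of two faithful characters. In both cases
\begin{equation}\label{eq:loop}
(V\sigma)_\sigma=(V^*\sigma)_\sigma=0\quad\text{for all irreducible }\sigma .
\end{equation}

\subsection{Good steps}
Call $v\to v-Q$ a \emph{good step} if $Q$ is a non-zero module with $\omega Q\le r(v)^-$ and $Q\le r(v-Q)^+$. This condition is unchanged when a multiple of $\delta$ is added to $v$. By \eqref{eq:pq} and Lemma \ref{lem:push}(2), for a good step the projections of $P(v,Q)$ satisfy
\begin{equation}\label{eq:good}
\bR p_*O=O,\qquad\bR q_*O=O,\qquad\bR q_*\cQ_\sigma=\cK_\sigma\quad(\sigma\le Q).
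\end{equation}
In particular $Y_v\ne\emptyset$ if and only if $Y_{v-Q}\ne\emptyset$.

\begin{lemma}\label{lem:chain}
If $Y_v\ne\emptyset$, then a chain of good steps leads from $v$ to $m\delta$ for some $m\ge0$.
\end{lemma}
\begin{proof}
Put $B=r(v)^-$. If $B=0$, then $r(v)=1$ and $v\in\mathbf N\delta$ by \eqref{eq:ker}. So it suffices to find a good step when $B\ne0$. Recall that $r(v-Q)=r(v)+Q-VQ+\omega Q$.

If some $\sigma$ has $B_{\omega\sigma}>0$ and $B_\sigma=0$, then $Q=\sigma$ is good by \eqref{eq:loop}. Otherwise the set of summands of $B$ is a union of orbits under multiplication by $\omega$. Choose one such orbit $\Omega$, and let $\omega Q$ be the part of $B$ supported on $\Omega$. For $\sigma\in\Omega$ we get
$$r(v-Q)_\sigma=Q_\sigma-(VQ)_\sigma .$$
We claim that $(VQ)_\sigma=0$. If $-1\in G$, it acts by the same sign on all members of $\Omega$, and the claim follows. If $|G|$ is odd and $(VQ)_\sigma\ne0$, then a faithful character is a power of $\omega$. Then $\Omega=\op{Irr}(G)$ and $r(v)\le0$, which contradicts $\dim r(v)=1$.
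\end{proof}

Let $\Lambda=S\rtimes G$. We regard $\cI$ as a sheaf of left $\Lambda$-modules on $Y_v$, and put $N_v=\bR\Gamma(Y_v,\cI)\in D(\Lambda)$. Regard $\sigma^*$ as a right $\Lambda$-module killed by $\fm$. Then
\begin{equation}\label{eq:N}
\sigma^*\Lot_\Lambda N_v=\bR\Gamma(Y_v,\cK_\sigma),
\end{equation}
and $\cK_\sigma=\cG_\sigma$ whenever $r(v)_\sigma\ge0$. Let $\fa_Q$ be the kernel of the surjection $\Lambda\to\prod_{\sigma\le Q}\op{End}_k(\sigma)$.

\begin{lemma}\label{lem:twist}
For a good step, $N_v\simeq\fa_Q\Lot_\Lambda N_{v-Q}$.
\end{lemma}
\begin{proof}
The surjection in \eqref{eq:hecke} factors as
$$q^*\cI\to(\Lambda/\fa_Q)\Lot_\Lambda q^*\cI=\bigoplus_{\sigma\le Q}\sigma\otimes q^*\cK_\sigma\to\cQ .$$
By \eqref{eq:good}, the second arrow becomes an isomorphism after applying $\bR\Gamma$. So, by \eqref{eq:hecke} and \eqref{eq:good}, $N_v$ is the fiber of $N_{v-Q}\to(\Lambda/\fa_Q)\Lot_\Lambda N_{v-Q}$.
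\end{proof}

\subsection{Proof of Theorem \ref{thm:van}}
Fix $\rho\ne\rho_0$ and put $\ell=\ell(\rho)\ge1$. We may assume $n\ge\ell$, since $\cG_\rho=0$ otherwise. We use induction on $n$, for all representations at once.

\smallskip
\emph{Step 1: the case $\omega\rho\simeq\rho$.}
On $P_\rho=P(n\delta+\rho,\rho)$ we have $\bR\Gamma(\cG_\rho)=\bR\Gamma(\cL_\rho)$. By \eqref{eq:loop}, $r(n\delta+\rho)_\rho=-2$. For the projection $p$ to $Y_{n\delta+\rho}$, the bundle $\cL_\rho$ is $O(-1)$ by \eqref{eq:pq}. So $\bR p_*\cL_\rho=0$ by Lemma \ref{lem:push}(1), and we are done.

From now on we assume that $\rho'=\omega^{-1}\rho\not\simeq\rho$.

\smallskip
\emph{Step 2: removing a copy of $\rho'$.}
Put $w=n\delta-\rho'$. Then $r(w)=1+\rho'-V\rho'+\rho$, so $r(w)_\rho=1$ and $r(w)_{\rho'}\ge1$ by \eqref{eq:loop}. Consider $P=P(n\delta,\rho')$. Lemma \ref{lem:push}(2) gives $\bR q_*O=O$. Locally on $Y^{[n]}$ we have $\cK_\rho=[\Phi:O^a\to O^a]$, and by \eqref{eq:pq} the scheme $P$ parametrizes lines in $\ker\Phi$. So $p$ is a resolution of $E_n(\rho)$, and it is an isomorphism outside a subset of codimension at least three in $E_n(\rho)$.

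On $P$ the induced map $O^a/O(-1)\to O^a$ is a generic matrix. Hence the underived pullback $\cH=p^*\cG_\rho$ is torsion free of rank one, and locally over $Y^{[n]}$ it has a resolution
$$0\to O(-1)\to O^a\to O^a\to\cH\to0 .$$
Lemma \ref{lem:push}(1) gives $R^ip_*\cH=0$ for $i>0$. The map $\cG_\rho\to p_*\cH$ is an isomorphism in codimension one on $E_n(\rho)$. Its source is Cohen--Macaulay and its target is torsion free, so it is an isomorphism.

The representation $\rho$ occurs neither in $\op{Tor}_0^S(\rho',k)=\rho'$ nor in $\op{Tor}_1^S(\rho',k)=V^*\rho$. So \eqref{eq:hecke} gives $\cH\simeq q^*\cG_\rho$. The derived pullback $q^*\cK_\rho$ is locally a two-term complex of bundles of rank one whose cokernel $\cH$ has rank one. Hence it equals $\cH$. We conclude that
\begin{equation}\label{eq:red}
\bR\Gamma(Y^{[n]},\cG_\rho)=\bR\Gamma(Y_w,\cG_\rho)=\rho^*\Lot_\Lambda N_w .
\end{equation}

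\smallskip
\emph{Step 3: a chain of good steps.}
Put $w_0=\ell\delta-\rho'$. By Step 2, $Y_{w_0}\ne\emptyset$. Choose good steps $Q_1,\dots,Q_s$ leading from $w_0$ to $m\delta$, by Lemma \ref{lem:chain}.

We claim that $m=0$. If $m>0$, translating the chain by $-\delta$ shows that $Y_{w_0-\delta}\ne\emptyset$. As $r(w_0-\delta)_{\rho'}\ge1$, an ideal of this class has a quotient $\rho'$ killed by $\fm$. The kernel $I$ lies in $Y^{[\ell-1]}$, and $\rho'\subset\Soc(I)$. By \eqref{eq:kos}, $\rho$ occurs in $\Gen(I)$. This contradicts Theorem \ref{thm:sheaf}(2), since $\ell(\rho)>\ell-1$.

Thus the same steps lead from $w$ to $(n-\ell)\delta$. By \eqref{eq:red} and Lemma \ref{lem:twist},
\begin{equation}\label{eq:C}
\bR\Gamma(Y^{[n]},\cG_\rho)=C\Lot_\Lambda N_{(n-\ell)\delta},\qquad
C=\rho^*\Lot_\Lambda\fa_{Q_1}\Lot_\Lambda\cdots\Lot_\Lambda\fa_{Q_s}.
\end{equation}
The complex $C$ does not depend on $n$. The sequences $0\to\fa_Q\to\Lambda\to\Lambda/\fa_Q\to0$ show that it is bounded, and that its cohomology has finite length with composition factors of the form $\sigma^*$.

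\smallskip
\emph{Step 4: the case $n=\ell$.}
We have $N_0=S$. By Lemma \ref{lem:twist}, $N_{w_0}$ lies in degrees $\le0$. Being the cohomology of a sheaf, it lies in degree $0$. Also $H^0(Y_{w_0},O)=k$ by \eqref{eq:good}. So $N_{w_0}$ is the intersection of all the ideals $I_1\in Y_{w_0}$. Likewise the complex \eqref{eq:red} lies in degree $0$, and it equals
$$H^0(Y_{w_0},\cG_\rho)=(N_{w_0}/\fm N_{w_0})_\rho .$$

Suppose this is not zero. Then there is a copy $u\subset S$ of $\rho$ which lies in every $I_1\in Y_{w_0}$ and gives a non-zero section of $\cG_\rho$. As $\cG_\rho$ is torsion free on $Y_{w_0}$, we have $u\not\subset\fm I_1$ for general $I_1$. For every point $I\subset I_1$ of $P$ we have $u\subset I$, because $I_1/I\simeq\rho'\not\simeq\rho$. Since $P$ is irreducible and dominates $Y_{w_0}$, a general point of $P$ satisfies $u\not\subset\fm I$.

Let $E^\circ=Y_{\ell\delta}(1+\rho,\rho)$, which is smooth of dimension $2\ell-1$. Every $I\in E^\circ$ has $\lambda(I)=\ell\delta$, so it is $\fm$-primary. By the previous paragraph, a general $I\in E^\circ$ is generated at the origin by $u$ and one invariant $f$. Let $\xi\in\Hom_S(I,S/I)^G$ be a tangent vector to $E^\circ$ at such a point. All ideals in $E^\circ$ contain $u$ and are contained in $\fm$. Hence $\xi(u)=0$ and $\xi(f)\in(\fm/I)^G$. So $\xi\mapsto\xi(f)$ embeds the tangent space in a space of dimension $\ell-1$. This gives $2\ell-1\le\ell-1$, a contradiction.

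\smallskip
\emph{Step 5: the general case.}
By Step 4 and \eqref{eq:C}, $C\Lot_\Lambda S=0$. We have $S=\Lambda e$ for the trivial idempotent $e\in k[G]$. So $\rho_0^*$ is not a composition factor of the cohomology of $C$. For $\sigma\ne\rho_0$, \eqref{eq:N} and the induction hypothesis give
$$\sigma^*\Lot_\Lambda N_{(n-\ell)\delta}=\bR\Gamma(Y^{[n-\ell]},\cG_\sigma)=0 .$$
Hence \eqref{eq:C} vanishes. \qed

\section{Examples}\label{sec:ex}

\subsection{The cyclic group $\frac1{12}(1,5)$}
Let $\rho_i$ be the character of $x^i$, so that $V=\rho_1+\rho_5$ and $\omega=\rho_6$. Starting from $(\rho_0+\rho_3,\rho_3)$, the non-zero $B_j$ are
$$\rho_3,\quad\rho_2+\rho_{10},\quad\rho_1+\rho_5+\rho_9,\quad\rho_0+\rho_4+\rho_8,\quad\rho_7+\rho_{11},\quad\rho_6 .$$
Their sum is $\delta$, so $\ell(\rho_3)=1$. By the proof of Theorem \ref{thm:A}(5), for $i\ne0$ the level $\ell(\rho_i)$ is one less than the number of minimal monomials of weight $i$. For $i=7$ these are $x^7,x^2y,xy^6,y^{11}$. The full list of levels is
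$$\begin{array}{c|cccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
\ell(\rho_i)&4&1&2&1&2&1&2&3&2&3&2&3
\end{array}$$
So $Y^{[1]}$ has $3$ divisors $E_n(\rho)$, $Y^{[2]}$ has $8$, and $Y^{[n]}$ has all $11$ for $n\ge3$. The sheaf $\cG_{\rho_0}$ is invertible exactly when $n\le3$.

\subsection{A non-abelian group of order $24$}
Let $G=Q_8\times\mu_3$, where $\mu_3$ acts by scalars. Write $V=\tau\chi$, where $\tau$ is the two-dimensional representation of $Q_8$ and $\chi$ is a character of $\mu_3$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the non-trivial characters of $Q_8$. Starting from $(\rho_0+V,V)$, the dimensions of the $B_j$ are
$$2,3,4,5,6,7,6,5,4,3,2,1 .$$
Their sum is $48$, so $\ell(V)=2$. The full list of levels is
$$\begin{array}{c|c|c|c|c}
\ell&1&2&3&4\\\hline
\rho&\chi,\ \epsilon_i\chi^2&\chi^2,\ \epsilon_i,\ \epsilon_i\chi,\ \tau\chi&\tau,\ \rho_0&\tau\chi^2
\end{array}$$
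The minimal resolution sees four of the fourteen non-trivial irreducible representations. The schemes $Y^{[2]}$, $Y^{[3]}$ and $Y^{[4]}$ see twelve, thirteen and all fourteen of them.

\begin{thebibliography}{99}
\bibitem{Ar} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.
\bibitem{BCJ} A. Bayer, H. Chen and Q. Jiang, \emph{Brill--Noether theory of Hilbert schemes of points on surfaces}, Int. Math. Res. Not. (2024), no. 10, 8403--8416.
\bibitem{BZ} D. Bejleri and G. Zaimi, \emph{The topology of equivariant Hilbert schemes}, arXiv:1512.05774.
\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.
\bibitem{CLY} A. Craw, H.-Y. Lin and R. Yamagishi, \emph{The Cautis--Logvinenko conjecture}, arXiv:2607.25982.
\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.
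\bibitem{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.
\bibitem{Ga} S. Gao, \emph{Total cohomology of Hilbert schemes of orbisurfaces I: reduction to stacky loci}, arXiv:2610.15688.
\bibitem{IT} K. Igusa and G. Todorov, \emph{Radical layers of representable functors}, J. Algebra 89 (1984), 105--147.
\bibitem{Is} A. Ishii, \emph{On the McKay correspondence for a finite small subgroup of $\GL(2,\mathbf C)$}, J. Reine Angew. Math. 549 (2002), 221--233.
\bibitem{IN} A. Ishii and I. Nakamura, \emph{Extended McKay correspondence for quotient surface singularities}, arXiv:1609.04143.
\bibitem{ItN} Y. Ito and I. Nakamura, \emph{Hilbert schemes and simple singularities}, in New trends in algebraic geometry, Cambridge Univ. Press, 1999, 151--233.
\bibitem{IR} O. Iyama and I. Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. 130 (2008), 1087--1149.
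\bibitem{IW} O. Iyama and M. Wemyss, \emph{The classification of special Cohen--Macaulay modules}, Math. Z. 265 (2010), 41--83.
\bibitem{MS} D. Maclagan and G. G. Smith, \emph{Smooth and irreducible multigraded Hilbert schemes}, Adv. Math. 223 (2010), 1608--1631.
\bibitem{Na} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998), 515--560.
\bibitem{Wu} J. Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. 279 (1988), 583--598.
\bibitem{Zh} Y. Zhao, \emph{The degeneracy loci for smooth moduli of sheaves}, arXiv:2408.14021.
\end{thebibliography}
\end{document}
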